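\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\Arr}{\operatorname{Arr}}

\begin{document}

\title{Centers of Leavitt path algebras without completions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \cite{AA} A. Alahmadi and H. Alsulami used topological completions to describe the center of the Leavitt path algebra of a row-finite graph. For finite graphs they identified the central idempotents with the finitary annihilator hereditary subsets. We give a short proof of these results from the defining relations alone. The main step is that a homogeneous central element of nonnegative degree acts at the end of every long path as a scalar multiple of a single closed path.
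\end{abstract}

\maketitle

\section{Definitions and The Main Results}

Let $\Gamma=(V,E,s,r)$ be a directed graph with vertices $V$, edges $E$, and source and range maps $s,r$. Throughout, $\Gamma$ is row-finite: each vertex emits finitely many edges. A vertex that emits none is a sink. We write $l(p)$ for the length of a path $p$ and regard vertices as paths of length $0$. For every path $p$ we call $r(p)$ a descendant of $s(p)$. A subset of $V$ is hereditary if it contains the descendants of its vertices.

A cycle $C$ is a closed path of positive length whose edges have distinct sources. These sources form the set $V(C)$, and we do not distinguish $C$ from its rotations. If each vertex of $V(C)$ emits only one edge, then $C$ is an NE-cycle (a cycle with no exits). For a hereditary set $W$, the notation $C\Rightarrow W$ means that the vertices of $C$ lie outside $W$ but have descendants in $W$.

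Fix a field $F$. The Leavitt path algebra $L=L(\Gamma)$ of \cite{AP,AMP} is the $F$-algebra with generators $v\in V$ and $e,e^*$ for $e\in E$, subject to the relations
\begin{enumerate}
\item $vw=\delta_{v,w}v$ for $v,w\in V$;
\item $s(e)e=e=er(e)$ and $r(e)e^*=e^*=e^*s(e)$ for $e\in E$;
\item $e^*f=\delta_{e,f}r(e)$ for $e,f\in E$;
\item $v=\sum_{s(e)=v}ee^*$ whenever $v$ is not a sink.
\end{enumerate}
It has a linear involution $*$ that fixes the vertices and interchanges $e$ and $e^*$. We write $Z(A)$ for the center of an algebra $A$, and $Z=Z(L)$.

G. Aranda Pino and K. Crow \cite{AC} found $Z$ when $L$ is simple. M. G. Corrales Garc\'ia et al. treated prime algebras in \cite{C1} and row-finite graphs in \cite{C2}, the latter through ideals generated by line points, NE-cycles and extreme cycles. A. Alahmadi and H. Alsulami \cite{AA} obtained the three theorems below by first computing the center of a completion of $L$. Later L. O. Clark et al. \cite{CMMS} settled the case of arbitrary graphs and commutative coefficient rings. They used the groupoid model of $L$, a classification of the open invariant subsets of its unit space, and B. Steinberg's description of central elements as class functions \cite{S}.

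For $W\subseteq V$ let $W^\perp$ be the hereditary set of all vertices with no descendant in $W$. The operation $\perp$ reverses inclusions. If $W$ is hereditary then $W\subseteq W^{\perp\perp}$, and so $W^\perp=W^{\perp\perp\perp}$. An \emph{annihilator} subset is a set $W^\perp$ with $W$ hereditary, or equivalently a set $U$ with $U=U^{\perp\perp}$.\footnote{The definition in \cite{AA} does not ask $W$ to be hereditary, but the proofs there use $U=U^{\perp\perp}$. The restriction is needed. For the graph with one edge $v\to w$, the sets $\{v\}^\perp=\{w\}$ and $V$ both give the idempotent $1$ in Theorem \ref{t1}.}

Let $W$ be hereditary. The set $\Arr(W)$ of arrival paths consists of the paths that end in $W$ and visit $W$ only at their last vertex. In particular, $W\subseteq\Arr(W)$. If $\Arr(W)$ is finite then $W$ is called \emph{finitary}. In that case let $L(W)$ be the subalgebra of $L$ generated by $W$ and all $e,e^*$ with $s(e)\in W$. Its identity is $1_W=\sum_{w\in W}w$. Put
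\[
\varphi_W(a)=\sum_{p\in\Arr(W)}pap^*\quad(a\in L(W)),\qquad
e(W)=\varphi_W(1_W)=\sum_{p\in\Arr(W)}pp^*.
\]
For an NE-cycle $C$ the set $V(C)$ is hereditary. We write $C$ in place of $V(C)$ in all this notation, and call $C$ finitary if $V(C)$ is.

\begin{theorem}[{\cite[Theorem 1]{AA}}]\label{t1}
If $\Gamma$ is finite, then the finitary annihilator subsets of $V$ form a Boolean algebra under $\cap$ and $\perp$, and $W\mapsto e(W)$ maps it isomorphically onto the Boolean algebra of central idempotents of $L$.
\end{theorem}

For finite $\Gamma$, list the minimal nonempty hereditary subsets as $W_1,\dots,W_k$. Take the least equivalence relation on $\{1,\dots,k\}$ that relates $j$ to $j'$ whenever some cycle $C$ satisfies $C\Rightarrow W_j$ and $C\Rightarrow W_{j'}$. Let $I_1,\dots,I_m$ be its classes, and put
\[
X_i=\bigcup_{j\in I_i}W_j,\qquad U_i=X_i^{\perp\perp}.
\]

\begin{theorem}[{\cite[Theorem 2]{AA}}]\label{t2}
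If $\Gamma$ is finite, then the sets $U_i$ are finitary and
\begin{itemize}
\item[(a)] $Z=\bigoplus_{i=1}^m\varphi_{U_i}(Z(L(U_i)))$;
\item[(b)] $Z(L(U_i))\cong F[t^{-1},t]$ if $U_i=V(C)^{\perp\perp}$ for a finitary NE-cycle $C$, and $Z(L(U_i))\cong F$ in all other cases.
\end{itemize}
\end{theorem}

\begin{theorem}[{\cite[Theorem 3]{AA}}]\label{t3}
For every row-finite graph,
\[
Z=\sum_W Fe(W)+\sum_C\varphi_C(Z(L(C))),
\]
where $W$ ranges over the nonempty finitary (hence finite) hereditary subsets and $C$ over the finitary NE-cycles.
\end{theorem}

\begin{example}
Let $\Gamma$ have edges $f\colon v\to w_1$, $g\colon v\to w_2$ and a loop $c$ at $w_2$. Then $U_i=\{w_i\}$ and $Z\cong F\oplus F[t^{-1},t]$. The first summand is spanned by $w_1+ff^*$, and $t$ corresponds to $c+gcg^*$. Adding a loop at $v$ merges the two classes and leaves $Z=F\cdot1$.
\end{example}

Our contribution is the proof. It needs no completion, groupoid, basis of $L$ or ideal theory, and no outside result is assumed. For a central element $z$ we choose a length $N$ beyond which $z$ is completely explicit (Lemma \ref{key}). The same $N$ then bounds the lengths of the arrival paths (Lemma \ref{part}). This gives finitarity at once, for finite and infinite graphs alike.

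Several ingredients are known. Removing the letters $e^*$ by multiplying with paths is a standard device, used for example in \cite{AP} and in the reduction theorem of \cite{AMMS}. It is shown in \cite{C1} that the vertices annihilated by a central element form a hereditary set, and that a central element of degree $0$ is scalar at a vertex of a closed path. The propagation of $zv=\alpha v$ along paths appears in \cite{LO}. Lemma \ref{key} is related to \cite[Lemmas 7 and 12]{AA}, and Lemma \ref{diag} is the finitary case of the diagonal embedding of \cite[Lemma 4]{AA}. Our level sets of vertices parallel the level sets of class functions in \cite{CMMS}. Recently B. Bilich and A. Dor-On \cite{BD} computed the degree $0$ part of $Z$ for certain finite graphs without sinks, using finite-dimensional subalgebras.

\section{Central elements at the ends of long paths}

We start with some immediate consequences of the relations. For paths $p,q$, the product $q^*p$ equals $p'$ if $p=qp'$, equals $q'^*$ if $q=pq'$, and is zero otherwise. Hence $L$ is spanned by the elements $pq^*$. The relations are homogeneous for $\deg v=0$, $\deg e=1$, $\deg e^*=-1$, so $L$ is $\mathbb Z$-graded. The center is a graded subalgebra stable under $*$.

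Every vertex is nonzero in $L$. Indeed, as in \cite{Ch}, $L$ acts on the vector space whose basis consists of the infinite paths and the paths ending in sinks. A vertex $v$ fixes the basic paths starting at $v$, the edge $e$ is prefixed where possible, and $e^*$ deletes an initial $e$; in all other cases the result is $0$. Some basic path starts at $v$, so $v\ne0$. Since $p^*p=r(p)$, every path is nonzero too.

For $z\in Z$ and any path $p$ we have
\begin{equation}\label{move}
z\,r(p)=p^*zp .
\end{equation}
Therefore the \emph{level sets}
\[
V_\alpha(z)=\{v\in V\mid zv=\alpha v\},\qquad\alpha\in F,
\]
are hereditary, and they are pairwise disjoint. Since $z$ is a finite combination of elements $pq^*$, the set $V\setminus V_0(z)$ is finite and $z=\sum_v zv$.

For $N\ge0$ let $D_N$ consist of all sinks and all ranges of paths of length $N$.

\begin{lemma}\label{zero}
If $z\in Z$ and $zw=0$ for all $w\in D_N$, then $z=0$.
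\end{lemma}

\begin{proof}
Applying relation (4) repeatedly, write a vertex $v$ as a finite sum $\sum pp^*$ in which each $p$ has length $N$ or ends in a sink. Then $zv=\sum p\,zr(p)\,p^*=0$.
\end{proof}

\begin{lemma}\label{key}
Let $z\in Z$ be homogeneous of degree $d\geq0$. There is an $N$ such that for every $w\in D_N$ either $zw=0$ or $zw=\alpha c$, where $0\ne\alpha\in F$ and $c$ is a closed path of length $d$ at $w$. If $d>0$ then $c$ is a power of an NE-cycle.
\end{lemma}

\begin{proof}
Write $z=\sum\alpha_ip_iq_i^*$ with $l(p_i)-l(q_i)=d$, and take $N\ge l(q_i)$ for all $i$. Given $w\in D_N$, let $p=w$ if $w$ is a sink, and otherwise let $p$ be a path of length $N$ ending at $w$. No $q_i$ properly extends $p$, so $zp$ is a combination of paths of length $l(p)+d$. By \eqref{move}, $zw$ is a combination of paths of length $d$. As $zw=wzw$, we may take these to be distinct closed paths at $w$.

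Suppose that one of them, $c$, has a coefficient $\alpha\neq0$. Since $c^*$ annihilates the others,
\begin{equation}\label{inv}
zc^*=c^*zw=\alpha w.
\end{equation}
Multiplying on the right by $c$ gives $zw=\alpha c$.

Suppose that $c=c'ec''$ and that $f\neq e$ is an edge with $s(f)=s(e)$. Then $c^*c'f=0$, so \eqref{inv} gives $\alpha c'f=0$, which is false. Thus, if $d>0$, each vertex of $c$ emits only one edge, and $c$ is a power of an NE-cycle.
\end{proof}

\begin{lemma}\label{diag}
Let $W$ be a finitary hereditary set.
\begin{itemize}
\item[(a)] If $a\in Z(L(W))$, then $\varphi_W(a)\in Z$ and $\varphi_W(a)1_W=a$.
\item[(b)] The element $e(W)$ is a central idempotent, $W\subseteq V_1(e(W))$, and $V_0(e(W))=W^\perp$.
\item[(c)] The map $\varphi_W$ is an algebra isomorphism of $Z(L(W))$ onto $Ze(W)$, and $\varphi_W(z1_W)=ze(W)$ for all $z\in Z$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The element $x=\varphi_W(a)$ commutes with the vertices, and $xv$ is the sum of the terms $pap^*$ with $s(p)=v$. Thus $xw=aw$ for $w\in W$. It follows that $x1_W=a$, and that $x$ commutes with $e$ and $e^*$ when $s(e)\in W$.

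If $s(e)\notin W$, the arrival paths from $s(e)$ are exactly the paths $fq$ with $f$ an edge from $s(e)$ and $q\in\Arr(W)$. Hence
\[
x\,s(e)=\sum_{s(f)=s(e)}fxf^*.
\]
Multiplying by $e$ on the right gives $xe=ex$. Multiplying by $e^*$ on the left gives $e^*x=xe^*$.

(b) By (a), $e(W)$ is central and $e(W)w=w$ for $w\in W$. So $e(W)^2=\sum p\,e(W)p^*=e(W)$. The set $V_0(e(W))$ is hereditary and misses $W$, so it lies in $W^\perp$. Conversely, no arrival path starts in $W^\perp$.

(c) A path starting in $W$ stays in $W$, so $1_WL1_W=L(W)$. Hence $z\mapsto z1_W$ is a homomorphism $Z\to Z(L(W))$, and $\varphi_W(z1_W)=\sum pzp^*=ze(W)$. By this formula and (a), its restriction to $Ze(W)$ is inverse to $\varphi_W$.
\end{proof}

\begin{lemma}\label{part}
Let $z\in Z$, and let $\mathcal W$ be a family of pairwise disjoint nonempty hereditary subsets of $V\setminus V_0(z)$. Suppose that $V_0(z)$ and the members of $\mathcal W$ together cover some $D_N$. Then $\mathcal W$ is finite, its members are finitary, and
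\[
z=\sum_{W\in\mathcal W}ze(W)=\sum_{W\in\mathcal W}\varphi_W(z1_W).
\]
\end{lemma}

\begin{proof}
The family is finite because $V\setminus V_0(z)$ is. Let $W\in\mathcal W$ and $p\in\Arr(W)$. Since $V_0(z)$ is hereditary, $p$ starts in the finite set $V\setminus V_0(z)$.

Suppose that $l(p)>N$. The vertex reached by $p$ after $N$ steps lies in $V_0(z)$ or in a member of $\mathcal W$. That set is hereditary, so it contains $r(p)$ and must be $W$. This is impossible for an arrival path. Hence $l(p)\le N$, and $\Arr(W)$ is finite by row-finiteness.

By Lemma \ref{diag}(b), the central element $z-\sum ze(W)$ annihilates $V_0(z)$ and each member of $\mathcal W$. By Lemma \ref{zero} it is zero.
\end{proof}

For an NE-cycle $C=e_1\cdots e_n$ put $u=e_1+\dots+e_n$. Relations (3) and (4) give $u^*u=uu^*=1_C$. The element $z_C=u^n$ is the sum of the $n$ rotations of $C$. It commutes with the vertices and with $u$ and $u^*$, hence with $e_i=s(e_i)u$ and $e_i^*=u^*s(e_i)$. So $z_C$ is a central unit of $L(C)$, with inverse $z_C^*$.

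\begin{prop}\label{main}
Let $z\in Z$ be homogeneous of degree $d$.
\begin{itemize}
\item[(a)] If $d=0$, then the sets $V_\alpha(z)$ with $\alpha\neq0$ are finitary, all but finitely many are empty, and $z=\sum_{\alpha\ne0}\alpha\,e(V_\alpha(z))$.
\item[(b)] If $d\ne0$, then $z$ is a linear combination of elements $\varphi_C(z_C^h)$, where $C$ is a finitary NE-cycle and $h\,l(C)=d$.
\end{itemize}
\end{prop}

\begin{proof}
(a) By Lemma \ref{key} the level sets of $z$ cover some $D_N$. Apply Lemma \ref{part} to the nonempty ones with $\alpha\ne0$.

(b) Using the involution we may assume that $d>0$. Take $N$ from Lemma \ref{key}. Every $w\in D_N\setminus V_0(z)$ lies on an NE-cycle $C$, and $zw=\alpha z_C^hw$ with $\alpha\neq0$ and $h\,l(C)=d$. For any path $q$ from $w$, formula \eqref{move} gives
\[
zr(q)=\alpha q^*z_C^hq=\alpha z_C^hr(q)\neq0.
\]
Thus $z1_C=\alpha z_C^h$, and $V(C)$ misses $V_0(z)$. Distinct NE-cycles have no common vertex, so Lemma \ref{part} applies to these sets $V(C)$.
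\end{proof}

\section{Center of the Leavitt path algebra of a finite graph}

In this section $\Gamma$ is finite, so $L$ has the identity $1=\sum_{v\in V}v$.

\begin{proof}[Proof of Theorem \ref{t1}]
Let $z$ be a central idempotent. Suppose that its highest homogeneous component $y\neq0$ has positive degree. Then $z^2=z$ forces $y^2=0$. But by Lemmas \ref{zero} and \ref{key} there is a vertex $w$ with $yw=\alpha c\neq0$, $c$ a closed path, and then $y^2w=\alpha^2c^2\ne0$. So $z$ has no components of positive degree. The same holds for $z^*$, so $z$ has degree $0$.

Only the level sets $V_0(z)$ and $V_1(z)$ can be nonempty. By Proposition \ref{main}(a), $V_1(z)$ is finitary and
\[
z=e(V_1(z)).
\]
Now Lemma \ref{diag}(b) gives
\begin{equation}\label{neg}
V_1(1-z)=V_0(z)=V_1(z)^\perp .
\end{equation}
Applied to $1-z$, this shows that $V_1(z)=V_0(z)^\perp$ is an annihilator subset. Conversely, for a finitary annihilator subset $W$ we get
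\[
V_1(e(W))=V_0(e(W))^\perp=W^{\perp\perp}=W.
\]
Thus $z\mapsto V_1(z)$ and $W\mapsto e(W)$ are mutually inverse bijections. They respect complements by \eqref{neg}. They respect meets because $V_1(zz')=V_1(z)\cap V_1(z')$ for central idempotents $z,z'$.
\end{proof}

\begin{lemma}\label{blocks}
The sets $U_i$ are disjoint and finitary, and $1=\sum_ie(U_i)$. The elements $e(U_i)$ span the degree $0$ component of $Z$.
\end{lemma}

\begin{proof}
Let $D$ consist of the sinks and the descendants of vertices on cycles. Then $D=D_N$ for all $N\geq|V|$. Every $W_j$ contains a sink or a cycle, so it meets $D$.

Let $J(v)$ be the set of all $j$ such that $v$ has a descendant in $W_j$. This set is nonempty, can only shrink on passing to a descendant, and equals $\{j\}$ for $v\in W_j$. Since $X_i^\perp=\{v\mid J(v)\cap I_i=\emptyset\}$, it follows that
\[
U_i=\{v\mid J(v)\subseteq I_i\}.
\]
So the $U_i$ are disjoint. Every sink lies in some $W_j$. A vertex $v$ on a cycle $C$ either lies in some $W_j$, or else $C\Rightarrow W_j$ for all $j\in J(v)$. In each case $J(v)$ lies in one class. Hence the hereditary sets $U_i$ cover $D$, and Lemma \ref{part} with $z=1$ gives the first assertion.

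Let $z\in Z$ have degree $0$. Its level sets cover $D$ by Lemma \ref{key}. By minimality, each $W_j$ lies in one level set. If $C\Rightarrow W_j$ and $C\Rightarrow W_{j'}$, then the level set of a vertex of $C$ meets both $W_j$ and $W_{j'}$, and so contains both. Hence $X_i\subseteq V_{\alpha_i}(z)$ for some $\alpha_i\in F$. A vertex of $D\cap U_i$ has a descendant in $X_i$, so its level set is also $V_{\alpha_i}(z)$. Therefore $z-\sum\alpha_ie(U_i)$ annihilates $D$, and it is zero by Lemma \ref{zero}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
By Lemma \ref{diag}(b) and (c), $e(U_i)e(W)=\varphi_W(e(U_i)1_W)$ equals $e(W)$ if the finitary hereditary set $W$ lies in $U_i$, and equals $0$ if $W$ misses $U_i$. So $1=\sum e(U_i)$ is a sum of orthogonal central idempotents, and $Z=\bigoplus Ze(U_i)$. Since $\varphi_{U_i}$ maps $Z(L(U_i))$ isomorphically onto $Ze(U_i)$, this proves (a).

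For a finitary NE-cycle $C$, the set $V(C)$ is one of the $W_j$, so it lies in exactly one $U_i$. For that $i$ we have $\varphi_C(Z(L(C)))=Ze(C)\subseteq Ze(U_i)$. By Lemma \ref{blocks} and Proposition \ref{main}(b), $Ze(U_i)$ is therefore spanned by $e(U_i)$ and the elements $\varphi_C(z_C^h)$, where $h\ne0$ and $C$ is a finitary NE-cycle in $U_i$. If there is no such cycle, then $Ze(U_i)\cong F$.

If there is one, $C$, then $e(C)$ is a nonzero idempotent of degree $0$ in $Ze(U_i)$, so $e(C)=e(U_i)$. By Lemma \ref{diag}(b), $V(C)^\perp=U_i^\perp$, whence $U_i=V(C)^{\perp\perp}$. In particular, every vertex of $U_i$ has a descendant on $C$, and $U_i$ contains no other NE-cycle. So $Ze(U_i)$ is spanned by the powers $\varphi_C(z_C)^h$, $h\in\mathbb Z$, of a unit of this algebra. They have distinct degrees, so $Ze(U_i)\cong F[t^{-1},t]$.

Finally, if $U_i=V(C)^{\perp\perp}$ then $U_i$ contains $C$. So these two cases are exactly the two cases of (b).
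\end{proof}

\section{Infinite Graphs}

Section 2 assumed only row-finiteness, so infinite graphs need no further argument.

\begin{proof}[Proof of Theorem \ref{t3}]
Every summand on the right lies in $Z$ by Lemma \ref{diag}. Conversely, $Z$ is spanned by its homogeneous elements. By Proposition \ref{main}, those of degree $0$ lie in the first sum and all others lie in the second.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} G. Abrams, G. Aranda Pino, \emph{The Leavitt path algebra of a graph}, J. Algebra 293 (2005), 319--334.

\bibitem{AA} A. Alahmadi, H. Alsulami, \emph{Centers of Leavitt path algebras and their completions}, arXiv:1507.07439.

\bibitem{AMP} P. Ara, M. A. Moreno, E. Pardo, \emph{Nonstable $K$-theory for graph algebras}, Algebr. Represent. Theory 10 (2007), 157--178.

\bibitem{AC} G. Aranda Pino, K. Crow, \emph{The center of a Leavitt path algebra}, Rev. Mat. Iberoam. 27 (2011), 621--644.

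\bibitem{AMMS} G. Aranda Pino, D. Mart\'in Barquero, C. Mart\'in Gonz\'alez, M. Siles Molina, \emph{The socle of a Leavitt path algebra}, J. Pure Appl. Algebra 212 (2008), 500--509.

\bibitem{BD} B. Bilich, A. Dor-On, \emph{Graded classification of Leavitt path algebras in terms of strong shift equivalence}, arXiv:2609.11834.

\bibitem{Ch} X.-W. Chen, \emph{Irreducible representations of Leavitt path algebras}, Forum Math. 27 (2015), 549--574.

\bibitem{CMMS} L. O. Clark, D. Mart\'in Barquero, C. Mart\'in Gonz\'alez, M. Siles Molina, \emph{Using the Steinberg algebra model to determine the center of any Leavitt path algebra}, arXiv:1604.01079.

\bibitem{C1} M. G. Corrales Garc\'ia, D. Mart\'in Barquero, C. Mart\'in Gonz\'alez, M. Siles Molina, J. F. Solanilla Hern\'andez, \emph{Centers of path algebras, Cohn and Leavitt path algebras}, arXiv:1209.4375.

\bibitem{C2} M. G. Corrales Garc\'ia, D. Mart\'in Barquero, C. Mart\'in Gonz\'alez, M. Siles Molina, J. F. Solanilla Hern\'andez, \emph{Extreme cycles. The center of a Leavitt path algebra}, Publ. Mat. 60 (2016), 235--263.

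\bibitem{LO} P. Lundstr\"om, J. \"Oinert, \emph{Simplicity of Leavitt path algebras via graded ring theory}, arXiv:2211.10233.

\bibitem{S} B. Steinberg, \emph{A groupoid approach to discrete inverse semigroup algebras}, Adv. Math. 223 (2010), 689--727.

\end{thebibliography}

\end{document}
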